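\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

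\begin{document}

\title[Wavelet characterization of weighted BMO]{Necessary and sufficient conditions for the wavelet characterization of weighted, vector-valued BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights, growth functions and Banach spaces $X$ for which the weighted BMO space of functions $f:\R\to X$ is characterized by the Carleson norms of wavelet coefficients introduced by Hyt\"onen--Salinas--Viviani. The answer is the same for every integrability parameter $p\in(0,\infty)$. For a constant growth function, the characterization holds if and only if $X$ is a UMD space and the weight is in $A_\infty\cap B_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be a weight on $\R$ (locally integrable and positive a.e.), let $\varrho$ be a growth function (positive and non-decreasing on $(0,\infty)$), and let $X\neq\{0\}$ be a complex Banach space. For a bounded interval $I$, write $\ave{f}_I$ for the mean of $f$ on $I$, and put
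\[
 w(I):=\int_I w,\qquad \sigma(I):=\varrho(|I|)w(I),\qquad
 \osc(f;I):=\int_I\Norm{f-\ave{f}_I}{X}.
\]
The space $\BMO_\varrho(w;X)$ is defined by the seminorm $\sup_I\osc(f;I)/\sigma(I)$.

Let $\D$ be the family of dyadic intervals, and $\psi_J(x):=|J|^{-1/2}\psi((x-\inf J)/|J|)$. Throughout, $\psi$ is an orthonormal wavelet, so that $\{\psi_J\}_{J\in\D}$ is an orthonormal basis of $L^2(\R)$. We write $\psi\in\Psi^u_v$ if $\psi$ is locally absolutely continuous and
\[
 |\psi(x)|\le C(1+|x|)^{-u},\qquad |\psi'(x)|\le C(1+|x|)^{-v}\quad\text{a.e.}
\]
The sequence of the coefficients $\pair{f}{\psi_J}=\int f\overline{\psi_J}$, $J\in\D$, is denoted by $Wf$. To measure its size, Hyt\"onen, Salinas and Viviani \cite{HySV} introduced the Carleson norms
\[
 \Norm{a}{C^p_\varrho(w;X)}:=\sup_{I,\F}\frac1{\varrho(|I|)}
 \Big(\frac1{w(I)}\int_I\Exp\Big\|\sum_{J\in\F}\eps_Ja_J\ave{w}_J^{1/p-1}
 \frac{1_J(x)}{|J|^{1/2}}\Big\|_X^p\ud x\Big)^{1/p}.
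\]
Here $\F$ runs over the finite families of dyadic subintervals of $I$, and the $\eps_J$ are independent random signs. We allow all $p\in(0,\infty)$.

The two theorems of \cite{HySV} assume that $X$ is a UMD space, that $w\in A_q$ for some $q\in(1,2)$, and that $\varrho$ is doubling with
\begin{equation}\label{eq:oldeta}
 \eta(t):=\int_1^\infty\varrho(ts)s^{q-3}\ud s<\infty.
\end{equation}
The first says that $W$ maps $\BMO_\varrho(w;X)$ to $C^p_\eta(w;X)$ for $1<p\le q'$. The second says that the wavelet series maps $C^p_\varrho(w;X)$ to $\BMO_\eta(w;X)$ for $1<p<\infty$. Our aim is to replace these assumptions by conditions which are also necessary.

Three notions are needed. Given any two growth functions $\varrho,\eta$, we write $w\in B_u(\varrho,\eta)$ if, for all intervals $I$ and their concentric dilates $2^kI$,
\[
 \sigma_u(I):=\sum_{k=0}^\infty2^{-ku}\sigma(2^kI)\le C\eta(|I|)w(I),
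\]
and we abbreviate $B_u:=B_u(1,1)$. We write $w\in A_\infty(\varrho)$ if for every $\eps>0$ there is $\delta>0$ such that, for every $I\in\D$ and all disjoint dyadic intervals $K_i\subseteq I$,
\[
 \sum_i|K_i|\le\delta|I|\quad\Longrightarrow\quad\sum_i\sigma(K_i)\le\eps\sigma(I).
\]
Finally, $\varrho$ has \emph{positive lower type} if $\varrho(\lambda t)\le C\lambda^\alpha\varrho(t)$ for some $\alpha>0$ and all $t>0$, $0<\lambda<1$. In that case every weight is in $A_\infty(\varrho)$. In general $A_\infty\subseteq A_\infty(\varrho)$, and $A_\infty(1)$ is the dyadic $A_\infty$ class, whose doubling members form $A_\infty$.

\begin{theorem}\label{thm:A}
Let $\psi\in\Psi^u_v$ with $u>2$, $v>1$, and let $w\in A_\infty(\eta)\cap B_u(\varrho,\eta)$. Suppose that $X$ is UMD or that $\eta$ has positive lower type. Then, for every $p\in(0,\infty)$ and $f\in\BMO_\varrho(w;X)$,
\[
 \Norm{Wf}{C^p_\eta(w;X)}\lesssim\Norm{f}{\BMO_\varrho(w;X)}.
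\]
\end{theorem}

\begin{theorem}\label{thm:S}
Let $\psi\in\Psi^u_v$ with $u,v>2$, where $v=2$ is also allowed if $w\in B_2$. Let $w\in A_\infty(\varrho)\cap B_2(\varrho,\eta)$, and suppose that $X$ is UMD or that $\varrho$ has positive lower type. If $a\in C^p_\varrho(w;X)$ for some $p\in(0,\infty)$, then
\begin{equation}\label{eq:series}
 f:=\sum_{J\in\D}a_J\big(\psi_J-\ave{\psi_J}_{[0,1)}\big)
\end{equation}
converges unconditionally in $L^s_{\mathrm{loc}}(\R;X)$ for some $s>1$, and
\[
 \Norm{f}{\BMO_\eta(w;X)}\lesssim\Norm{a}{C^p_\varrho(w;X)}.
\]
\end{theorem}

The main result is the following. It makes no a priori assumption, not even doubling, on $w$ or $\varrho$.

\begin{theorem}\label{thm:main}
Let $\psi\in\Psi^u_2$ with $u>2$, and let $p\in(0,\infty)$. For any $w$, $\varrho$ and $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Norm{f}{\BMO_\varrho(w;X)}\eqsim\Norm{Wf}{C^p_\varrho(w;X)}$ for all $f\in L^\infty(\R;X)$, infinite values being allowed.
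\item[(ii)] $W$ is an isomorphism of $\BMO_\varrho(w;X)$, modulo constants, onto $C^p_\varrho(w;X)$, and its inverse is given by \eqref{eq:series}.
\item[(iii)] $w\in A_\infty(\varrho)\cap B_2(\varrho,\varrho)$, and either $X$ is UMD or $\varrho$ has positive lower type.
\end{enumerate}
For $\varrho\equiv1$, condition {\rm(iii)} says that $w\in A_\infty\cap B_2$ and $X$ is UMD.
\end{theorem}

Each of the two conditions on the weight belongs to one direction:

\begin{corollary}\label{cor}
Let $\psi\in\Psi^u_u$ for all $u$, let $X$ be UMD, and let $w$ and $\varrho$ be doubling.
\begin{enumerate}
\item[(a)] For $p\ge1$, the map $W:\BMO_1(w;X)\to C^p_1(w;X)$ is bounded if and only if $w\in A_\infty$.
\item[(b)] For $w\in A_\infty$, the conclusion of Theorem~\ref{thm:S} holds if and only if $w\in B_2(\varrho,\eta)$.
\end{enumerate}
\end{corollary}

If $w\in A_q$ with $q<2$, then $w(2^kI)\lesssim2^{kq}w(I)$, and hence $w\in B_2\cap B_2(\varrho,\eta)$ with $\eta$ as in \eqref{eq:oldeta}. Thus Theorems~\ref{thm:A} and~\ref{thm:S} contain those of \cite{HySV}, which in turn extend \cite{HaSV,Hy}. The restriction $p\le q'$ disappears. For rapidly decaying wavelets, Theorem~\ref{thm:A} holds with $\eta=\varrho$ for all $w\in A_\infty$ and all doubling $\varrho$. Examples at the end of the paper show that (iii) does not imply any fixed $A_q$ condition when $\varrho\equiv1$, nor $A_\infty$ in general.

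For scalar functions and $A_\infty$ weights, Wu \cite{Wu} and Lee, Lin and Lin \cite{LLL} described the duals of weighted Hardy spaces by wavelet coefficients. The independence of scalar Carleson norms of $p$ goes back to Frazier and Jawerth \cite[Corollary 5.7]{FJ}; weighted versions are in \cite{BYYZ,HT}, and an unweighted vector-valued one is in \cite{HW}. In view of these works, we claim no novelty for Theorem~\ref{thm:A} when $X=\C$, $\varrho\equiv\eta\equiv1$ and $\psi$ is smooth. They take a Muckenhoupt condition as a hypothesis, whereas Theorem~\ref{thm:main} derives the exact conditions from the characterization itself.

The class $A_\infty\cap B_2$ comes from the work of Muckenhoupt and Wheeden \cite{MW} on the Hilbert transform; see also \cite{Jiang} and, for growth functions, \cite{Mo}. The condition $A_\infty(\varrho)$ is a qualitative form of the preservation of smallness used in \cite{OPRR,PR}. An unweighted characterization of UMD by Carleson conditions on Bessel--Poisson integrals appears in \cite{BCR}.

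Sections~\ref{sec:prel} and~\ref{sec:wav} collect the tools. The sufficiency of the conditions is proved in Sections~\ref{sec:A} and~\ref{sec:S}, and their necessity in Sections~\ref{sec:weight} and~\ref{sec:UMD}.

\section{Preliminaries}\label{sec:prel}

The centre of $I$ is $x_I$. For $I\in\D$, let $\D(I)$ consist of the dyadic subintervals of $I$, and $\D_m(I)$ of those of length $2^{-m}|I|$. From now on, the lengths $\ell$ and $t$ are integer powers of $2$.

\subsection{Random sums}
For a family of vectors $\xi_J\in X$, let $\Norm{(\xi_J)}{\Rad}$ be the supremum of $(\Exp\|\sum_{J\in\F}\eps_J\xi_J\|^2)^{1/2}$ over the finite subfamilies. By the contraction principle, multiplying the $\xi_J$ by numbers in $[-1,1]$ does not increase this norm. By Kahane's inequality, the exponent $2$ may be replaced by any $p\in(0,\infty)$, up to constants. Both facts hold in every Banach space; see \cite{HNVW}. For $\A\subseteq\D$, define
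\[
 G_{p,\A}a(x):=\big\|\big(a_J\ave{w}_J^{1/p-1}|J|^{-1/2}1_J(x)\big)_{J\in\A}\big\|_{\Rad},
 \qquad G_{p,I}:=G_{p,\D(I)}.
\]
Note that $G_{1,\A}$ does not involve $w$. Splitting an arbitrary interval into its maximal dyadic subintervals, we see that
\[
 \Norm{a}{C^p_\varrho(w;X)}\eqsim\sup_{I\in\D}\frac{\Norm{G_{p,I}a}{p}}{\varrho(|I|)w(I)^{1/p}}.
\]
In particular,
\begin{equation}\label{eq:single}
 \Norm{a_J}{X}\lesssim\sigma(J)|J|^{-1/2}\Norm{a}{C^p_\varrho(w;X)},
\end{equation}
and the two sides are comparable if $a_J$ is the only non-zero term. Conversely, if $\Norm{a_J}{X}\le\sigma(J)|J|^{-1/2}$ for all $J$, then
\begin{equation}\label{eq:generation}
 \Norm{G_{p,\D_m(I)}a}{p}^p\le\varrho(2^{-m}|I|)^p\sum_{J\in\D_m(I),\ a_J\ne0}w(J).
\end{equation}

\subsection{A John--Nirenberg inequality for Carleson norms}
The next result is proved by a stopping time argument of the usual John--Nirenberg kind, in which we also stop when the averages of $w$ change.

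\begin{proposition}\label{prop:JN}
Let $X$ be arbitrary, $w\in A_\infty(\varrho)$ and $r\in(0,\infty)$. Suppose that
\begin{equation}\label{eq:weakhyp}
 \big|\{G_{r,I}a>\lambda\varrho(|I|)\ave{w}_I^{1/r}\}\big|\le\lambda^{-r}|I|
 \qquad(I\in\D,\ \lambda>0).
\end{equation}
Then $\Norm{a}{C^p_\varrho(w;X)}\lesssim1$ for every $p\in(0,\infty)$. Moreover, for some $s=s(w,\varrho)>1$,
\begin{equation}\label{eq:Ls}
 \Norm{G_{1,I}a}{s}\lesssim\sigma(I)|I|^{-1/s'}\qquad(I\in\D).
\end{equation}
In particular, by Chebyshev's inequality, $C^p_\varrho(w;X)$ does not depend on $p$.
\end{proposition}

\begin{proof}
We have $w\in A_\infty(\varrho^p)$. This is clear for $p\ge1$, and for $p<1$ it follows from H\"older's inequality:
\[
 \sum_i\frac{\varrho(|K_i|)^pw(K_i)}{\varrho(|I|)^pw(I)}\le\Big(\sum_i\frac{\sigma(K_i)}{\sigma(I)}\Big)^p.
\]
Let $\Lambda>2$. For $S\in\D$, let $\operatorname{ch}(S)$ consist of the maximal $K\in\D(S)$ with at least one of the following properties:
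\begin{enumerate}
\item[(a)] $\ave{w}_K<\frac14\ave{w}_S$;
\item[(b)] $\ave{w}_K>\Lambda\ave{w}_S$;
\item[(c)] $\big\|(a_J\ave{w}_J^{1/r-1}|J|^{-1/2})_{K\subseteq J\subseteq S}\big\|_{\Rad}>\Lambda^{1/r}\varrho(|S|)\ave{w}_S^{1/r}$.
\end{enumerate}
Those with (a) have total weight at most $w(S)/4$. Those with (b) or (c) have total length at most $2|S|/\Lambda$, by \eqref{eq:weakhyp}. Hence $S\notin\operatorname{ch}(S)$, and we may fix $\Lambda=\Lambda(w,\varrho,p)$ so large that
\begin{equation}\label{eq:half}
 \sum_{K\in\operatorname{ch}(S)}\varrho(|K|)^pw(K)\le\tfrac12\varrho(|S|)^pw(S).
\end{equation}

Let $\mathscr T(S)$ consist of the $J\in\D(S)$ not contained in any member of $\operatorname{ch}(S)$. They satisfy $\ave{w}_J\eqsim\ave{w}_S$, and those containing a given point form a chain whose members all fail (c). By the contraction principle,
\[
 G_{p,\mathscr T(S)}a\lesssim\ave{w}_S^{1/p-1/r}G_{r,\mathscr T(S)}a\lesssim\varrho(|S|)\ave{w}_S^{1/p}1_S.
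\]
Put $\mathscr S_0:=\{I\}$ and $\mathscr S_{m+1}:=\bigcup_{S\in\mathscr S_m}\operatorname{ch}(S)$. The corresponding families $\mathscr T(S)$ partition $\D(I)$, so
\[
 G_{p,I}a\lesssim\sum_{m=0}^\infty g_m,\qquad g_m:=\sum_{S\in\mathscr S_m}\varrho(|S|)\ave{w}_S^{1/p}1_S.
\]
By \eqref{eq:half}, $\Norm{g_m}{p}^p\le2^{-m}\varrho(|I|)^pw(I)$, and summation gives the first claim.

Now take $p=1$. The parent of $K\in\operatorname{ch}(S)$ fails (b), so $\ave{w}_K\le2\Lambda\ave{w}_S$. Thus $\Norm{g_m}{\infty}\le(2\Lambda)^m\sigma(I)/|I|$, and
\[
 \Norm{g_m}{s}^s\le\big(\tfrac12(2\Lambda)^{s-1}\big)^m\sigma(I)^s|I|^{1-s}.
\]
This gives \eqref{eq:Ls} as soon as $(2\Lambda)^{s-1}<2$.
\end{proof}

\subsection{Growth of BMO functions}
Let $\Norm{f}{\BMO_\varrho(w;X)}\le1$. Telescoping the means over the intervals $2^kI$, as in \cite[Section 4]{HySV}, gives
\begin{equation}\label{eq:telescope}
 \int_{2^mI}\Norm{f-\ave{f}_I}{X}\lesssim\sum_{k=0}^m2^{m-k}\sigma(2^kI).
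\end{equation}
Multiplying by $2^{-mu}$, where $u>1$, and summing over $m$, we get
\begin{equation}\label{eq:tails}
 \int_\R\Norm{f(x)-\ave{f}_I}{X}\Big(1+\frac{|x-x_I|}{|I|}\Big)^{-u}\ud x\lesssim\sigma_u(I).
\end{equation}

\section{Wavelets in unweighted spaces}\label{sec:wav}

In this section $\psi\in\Psi^u_v$ with $u>2$, $v>1$. We quote two results. The first is the unweighted case of the final theorem of \cite[Section 3]{HySV}. The second is the molecular estimate \cite[Theorem 3.5]{FJ} for the real Hardy space $H^1=\dot F^{0}_{1,2}$.

\begin{theorem}\label{thm:Lp}
If $X$ is UMD and $1<s<\infty$, then $\Norm{f}{s}\eqsim\Norm{G_{1,\D}Wf}{s}$ for all $f\in L^s(\R;X)$.
\end{theorem}

\begin{theorem}\label{thm:H1}
Finitely supported scalar sequences satisfy $\Norm{\sum_Ja_J\psi_J}{H^1}\lesssim\Norm{G_{1,\D}a}{1}$.
\end{theorem}

\begin{lemma}\label{lem:weak}
If $X$ is UMD, then $|\{G_{1,\D}Wf>\lambda\}|\lesssim\lambda^{-1}\Norm{f}{1}$ for all $f\in L^1(\R;X)$.
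\end{lemma}

\begin{proof}
For finite $\F\subset\D$, consider the operator with kernel
\[
 K(x,y):=\sum_{J\in\F}\eps_J|J|^{-1/2}1_J(x)\overline{\psi_J(y)}.
\]
By Theorem~\ref{thm:Lp}, it maps $L^2(\R;X)$ to $L^2(\R;L^2(\Omega;X))$ uniformly in $\F$, where $\Omega$ carries the signs. With $h:=|y-y'|$ and $\kappa:=\min(u,v)>1$,
\[
 \int_{|x-y|>2h}\|K(x,y)-K(x,y')\|\ud x
 \lesssim\sum_\ell\min\Big(1,\frac h\ell\Big)\Big(1+\frac h\ell\Big)^{1-\kappa}\lesssim1.
\]
This is H\"ormander's condition, so the Calder\'on--Zygmund decomposition gives the weak type $(1,1)$, uniformly in $\F$. Now let $\F$ increase to $\D$.
\end{proof}

By a \emph{grid} we mean a family which consists, for each $\ell$, of a partition of $\R$ into intervals of length $\ell$. For an interval $L$, write $\phi^L(x):=\phi((x-x_L)/|L|)$.

\begin{lemma}\label{lem:smooth}
We have $\int\psi(x)\ud x=\int x\psi(x)\ud x=0$. Moreover:
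\begin{enumerate}
\item[(a)] If $\phi\in C_c^\infty(\R)$ and $\A$ is a subfamily of a grid, then $\sum_{J\in\A}\pair{\phi^L}{\psi_J}\psi_J$ converges uniformly to a function with Lipschitz constant at most $C_\phi/|L|$.
\item[(b)] There is $N$ such that for every interval $L$ there is a linear combination $\theta_L=\sum c_J\psi_J$, taken over the $J\in\D$ with
\begin{equation}\label{eq:window}
 N^{-1}|L|\le|J|\le N|L|,\qquad\dist(J,L)\le N^2|L|,
\end{equation}
such that $|c_J|\lesssim|J|^{1/2}$ and $\Real\theta_L'\ge(2|L|)^{-1}$ a.e.\ on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the standard argument for the moments. If $|J|<1$, orthogonality gives $\int\psi(y)\overline{\psi(\inf J+|J|y)}\ud y=0$. Letting $J$ shrink to a point where $\psi\ne0$, we get $\int\psi=0$. We may therefore subtract $\psi(\inf J)$ in the second factor and divide by $|J|$. Letting $J$ shrink to a point where $\psi'$ exists and is non-zero, we get $\int y\psi(y)\ud y=0$ by dominated convergence.

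Fix $0<\delta<\min(1,u-2)$. Taylor's formula and the trivial bound give
\begin{equation}\label{eq:coef}
 |\pair{\phi^L}{\psi_J}|\lesssim|J|^{1/2}\min\{(|J|/|L|)^{1+\delta},|L|/|J|\}.
\end{equation}
In any grid, $\sum_{|J|=\ell}|\psi_J|\lesssim\ell^{-1/2}$ and $\sum_{|J|=\ell}|\psi_J'|\lesssim\ell^{-3/2}$. The first bound gives the uniform convergence in (a). The second gives
\begin{equation}\label{eq:deriv}
 \sum_{|J|=\ell}|\pair{\phi^L}{\psi_J}||\psi_J'(x)|\lesssim|L|^{-1}\min\{(\ell/|L|)^\delta,(|L|/\ell)^2\},
\end{equation}
and summing over $\ell$ completes the proof of (a).

For (b), choose $\phi$ with $\phi(x)=x$ on $[-\frac12,\frac12]$, and let $c_J:=\pair{\phi^L}{\psi_J}$. If $x\in L$ and $\ell\le N|L|$, the part of \eqref{eq:deriv} with $\dist(J,L)>N^2|L|$ gains a factor $N^{1-v}$. Hence $|(\phi^L-\theta_L)'|\lesssim(N^{-\delta}+N^{1-v})/|L|$ a.e.\ on $L$, and it suffices to take $N$ large.
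\end{proof}

\begin{lemma}\label{lem:unique}
Let $v\ge2$ and $\int\Norm{f(x)}{X}(1+|x|)^{-2}\log(2+|x|)\ud x<\infty$. If $Wf=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R)$ have integral zero. For $|J|=\ell\ge1$, the bound on $\psi'$ gives $|\pair{\phi}{\psi_J}|\lesssim\ell^{-3/2}(1+|x_J|/\ell)^{-2}$. For $\ell<1$, \eqref{eq:coef} and the decay of $\psi$ give $|\pair{\phi}{\psi_J}|\lesssim\ell^{3/2}(1+|x_J|)^{-2}$. Treating $|x_J|\ge|x|/2$ and $|x_J|<|x|/2$ separately, we find that
\[
 \sum_{|J|=\ell}|\pair{\phi}{\psi_J}||\psi_J(x)|\lesssim
 \begin{cases}(\ell+|x|)^{-2},&\ell\ge1,\\ \ell(1+|x|)^{-2},&\ell<1.\end{cases}
\]
The sum over $\ell$ is at most $C(1+|x|)^{-2}\log(2+|x|)$. So the expansion of $\phi$ may be paired with $f$ term by term, and $\pair{f}{\phi}=0$.
\end{proof}

\section{BMO implies Carleson}\label{sec:A}

Here we prove Theorem~\ref{thm:A}. Let $\Norm{f}{\BMO_\varrho(w;X)}\le1$, and write $\tau(I):=\eta(|I|)w(I)$, so that $\sigma_u(I)\lesssim\tau(I)$. By \eqref{eq:tails} and $\int\psi=0$, the coefficients of $f$ exist and
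\[
 \Norm{\pair{f}{\psi_J}}{X}\lesssim\tau(J)|J|^{-1/2}.
\]
If $\eta$ has lower type $\alpha>0$, then \eqref{eq:generation}, with $\eta$ in place of $\varrho$, gives
\[
 \Norm{G_{p,\D_m(I)}Wf}{p}\lesssim2^{-m\alpha}\eta(|I|)w(I)^{1/p},
\]
and we conclude by summing over $m$.

Let now $X$ be UMD, and fix $I\in\D$. Write $f-\ave{f}_I=f_1+f_2$, where $f_1:=(f-\ave{f}_I)1_{3I}$. By \eqref{eq:tails}, we have $\Norm{f_1}{1}\lesssim\tau(I)$ and
\[
 |J|^{-1/2}\Norm{\pair{f_2}{\psi_J}}{X}\lesssim\Big(\frac{|J|}{|I|}\Big)^{u-1}\frac{\tau(I)}{|I|}\qquad(J\in\D(I)).
\]
Summing over the $J$ which contain a given point, we get $G_{1,I}Wf_2\lesssim1_I\,\tau(I)/|I|$. Together with Lemma~\ref{lem:weak} for $f_1$, this yields
\[
 |\{G_{1,I}Wf>\lambda\eta(|I|)\ave{w}_I\}|\lesssim\lambda^{-1}|I|\qquad(\lambda>0).
\]
Up to a constant, this is \eqref{eq:weakhyp} for $r=1$ and the growth function $\eta$. Proposition~\ref{prop:JN} now gives the assertion for every $p$.\qed

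\section{Carleson implies BMO}\label{sec:S}

\subsection{Proof of Theorem~\ref{thm:S}}
Let $\Norm{a}{C^p_\varrho(w;X)}\le1$ and fix an interval $I$. We split the series into large, distant and nearby intervals, following \cite[Section 5]{HySV}. Let $\mathscr K$ consist of the dyadic intervals with length in $(|I|/2,|I|]$ which meet $3I$. There are boundedly many of them, and they lie in $8I$. Put
\[
 \mathscr J_1:=\{J\in\D:|J|>|I|\},\qquad
 \mathscr J_3:=\bigcup_{K\in\mathscr K}\D(K),\qquad
 \mathscr J_2:=\D\setminus(\mathscr J_1\cup\mathscr J_3).
\]

\begin{lemma}
For $x\in I$,
\[
 \sum_{J\in\mathscr J_1}\Norm{a_J}{X}|\psi_J(x)-\psi_J(x_I)|
 +\sum_{J\in\mathscr J_2}\Norm{a_J}{X}|\psi_J(x)|\lesssim\frac{\sigma_2(I)}{|I|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:single} and the bound on $\psi'$, the terms of the first sum with $2^{j-1}|I|<|J|\le2^j|I|$ contribute at most a constant times
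\[
 |I|^{-1}4^{-j}\varrho(2^j|I|)\sum_{i=0}^\infty2^{-iv}w(2^{i+j}I).
\]
If $w\in B_2$, this is at most $C|I|^{-1}4^{-j}\sigma(2^jI)$. If $v>2$, we bound it by
\[
 |I|^{-1}\sum_{i=0}^\infty2^{-i(v-2)}4^{-(i+j)}\sigma(2^{i+j}I).
\]
In both cases the sum over $j\geq1$ is at most $C\sigma_2(I)/|I|$.

The intervals in $\mathscr J_2$ do not meet $3I$. Those of length $\ell\le|I|$ contribute at most
\[
 C\ell\varrho(|I|)\int_{\R\setminus3I}\frac{w(y)\ud y}{|y-x_I|^2}\lesssim\frac{\ell\,\sigma_2(I)}{|I|^2},
\]
and we sum over $\ell$.
\end{proof}

\begin{lemma}
For some $s>1$ and all $K\in\D$, the series $\sum_{J\in\D(K)}a_J\psi_J$ converges unconditionally in $L^s(\R;X)$, and its norm is at most $C\sigma(K)|K|^{-1/s'}$.
\end{lemma}

\begin{proof}
If $X$ is UMD, Theorem~\ref{thm:Lp} and \eqref{eq:Ls} give this bound for all finite subsums. The space $L^s(\R;X)$ is reflexive and so contains no copy of $c_0$. Unconditional convergence follows from the Bessaga--Pe{\l}czy\'nski theorem.

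If $\varrho$ has lower type $\alpha>0$, then \eqref{eq:single} gives
\[
 \sum_{J\in\D_m(K)}\Norm{a_J}{X}\Norm{\psi_J}{s}\lesssim2^{-m\alpha}\sigma(K)(2^{-m}|K|)^{-1/s'},
\]
which is summable in $m$ when $1/s'<\alpha$.
\end{proof}

Let $c_J:=\psi_J(x_I)$ for $J\in\mathscr J_1$, and $c_J:=0$ otherwise. By the two lemmas and dominated convergence, $\sum_Ja_J(\psi_J-c_J)$ converges unconditionally in $L^s(I;X)$ to a function $g_I$ with
\[
 \int_I\Norm{g_I}{X}\lesssim\sigma_2(I)+\sigma(8I)\lesssim\eta(|I|)w(I).
\]
Taking $I\supseteq[0,1)$ and subtracting the means on $[0,1)$, we obtain the convergence of \eqref{eq:series}. On any interval $I$, both $f-\ave{f}_I$ and $g_I-\ave{g_I}_I$ are equal to $\sum_Ja_J(\psi_J-\ave{\psi_J}_I)$. Hence $\osc(f;I)\lesssim\eta(|I|)w(I)$.\qed

\subsection{Sufficiency in Theorem~\ref{thm:main}}
Assume (iii), and let $I_0:=[0,1)$. Since $\varrho$ is non-decreasing, $w\in B_2$, so Theorems~\ref{thm:A} and~\ref{thm:S} both apply with $\eta=\varrho$. Next,
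\[
 \sum_{k=0}^\infty(k+1)4^{-k}\sigma(2^kI_0)=\sum_{j=0}^\infty4^{-j}\sigma_2(2^jI_0)\lesssim\sigma_2(I_0)<\infty.
\]
By \eqref{eq:telescope}, it follows that
\begin{equation}\label{eq:log}
 \int_\R\Norm{f(x)-\ave{f}_{I_0}}{X}\frac{\log(2+|x|)}{(1+|x|)^2}\ud x\lesssim\Norm{f}{\BMO_\varrho(w;X)}.
\end{equation}
Thus $W$ is injective modulo constants, by Lemma~\ref{lem:unique}.

Let $a\in C^p_\varrho(w;X)$. The finite partial sums $f_n$ of \eqref{eq:series} have mean zero on $I_0$, are bounded in $\BMO_\varrho(w;X)$, and converge to $f$ in $L^1_{\mathrm{loc}}$. By \eqref{eq:log}, they also converge in $L^1((1+|x|)^{-2}\ud x;X)$. Therefore $\pair{f}{\psi_J}=\lim_n\pair{f_n}{\psi_J}=a_J$, and (ii) follows.

Finally, let $f\in L^\infty(\R;X)$ have $Wf\in C^p_\varrho(w;X)$. By (ii), $Wf=Wg$ for some $g\in\BMO_\varrho(w;X)$, and $f-g$ is constant by Lemma~\ref{lem:unique}. This gives (i).\qed

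\section{Necessity of the conditions on the weight}\label{sec:weight}

From now on, $\psi\in\Psi^u_2$ with $u>2$. Each of (i) and (ii) implies the two inequalities
\begin{align}
 \Norm{Wf}{C^p_\varrho(w;X)}&\lesssim\Norm{f}{\BMO_\varrho(w;X)}&&\text{for bounded }f,\tag{A}\label{A}\\
 \Big\|\sum_Ja_J\psi_J\Big\|_{\BMO_\varrho(w;X)}&\lesssim\Norm{a}{C^p_\varrho(w;X)}&&\text{for finitely supported }a.\tag{S}\label{S}
\end{align}
We shall deduce (iii) from them. In this section we restrict them to a one-dimensional subspace, so that $X=\C$, and omit $X$ from the notation.

\subsection{Doubling}
Composition with a Lipschitz function preserves BMO. We show that, if doubling failed, this would make a subspace spanned by wavelets invariant under such compositions, in a way incompatible with the regularity of $\psi$.

\begin{proposition}\label{prop:doubling}
If \eqref{A} and \eqref{S} hold, then $w$ and $\varrho$ are doubling.
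\end{proposition}

\begin{proof}
It suffices to show that $\sigma(L)\lesssim\sigma(K)$ whenever $K,L\in\D$, $K\subset3L$ and $|K|=|L|/2$. Indeed, this gives $\varrho(2t)\lesssim\varrho(t)$, and makes the weights of adjacent dyadic intervals of equal length comparable.

Suppose that $\sigma(K_n)/\sigma(L_n)\to0$ for a sequence of such pairs. Let $T_n$ be the increasing affine map of $[0,1)$ onto $L_n$, and put
\[
 \sigma^{(n)}(I):=\frac{\sigma(T_nI)}{\sigma(L_n)},\qquad
 \Norm{g}{(n)}:=\sup_I\frac{\osc(g;I)}{\sigma^{(n)}(I)},\qquad
 \D^{(n)}:=T_n^{-1}\D.
\]
By \eqref{eq:single} and a change of variable, \eqref{S} and \eqref{A} give
\begin{equation}\label{eq:rescaled}
 \Norm{\psi_J}{(n)}\le\frac{C|J|^{1/2}}{\sigma^{(n)}(J)},\qquad
 |\pair{g}{\psi_J}|\le\frac{C\sigma^{(n)}(J)}{|J|^{1/2}}\Norm{g}{(n)}
\end{equation}
for $J\in\D^{(n)}$ and bounded $g$, with $C$ independent of $n$.

There are only finitely many possibilities for $T_n^{-1}K_n$, and for each generation of $\D^{(n)}$. After passing to a diagonal subsequence, $T_n^{-1}K_n=K$ is fixed, and each generation of $\D^{(n)}$ is eventually constant. This defines a grid $\D'$. We may also assume that $\sigma^{(n)}(J)$ converges in $[0,\infty]$ for each $J\in\D'$.

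The system $\{\psi_J\}_{J\in\D'}$ is orthonormal. It is also complete: for $g\in L^1\cap L^2$ we have $\sum_{|J|=\ell}|\pair{g}{\psi_J}|^2\lesssim\Norm{g}{1}^2/\ell$ in every grid, and the generations with $\ell\le1$ do not depend on $n$, so Parseval's identity passes to the limit. Let
\[
 \A:=\{J\in\D':\lim_n\sigma^{(n)}(J)>0\}.
\]
Let $V$ be the closed span of $\{\psi_J\}_{J\in\A}$ in $L^2$, and $P$ the orthogonal projection onto $V$. Since $\sigma^{(n)}([0,1))=1$, we have $\psi\in V$. We claim that every $g\in V$ has two properties:
\begin{enumerate}
\item $g$ is constant on $K$;
\item $F\circ g\in V$ for every Lipschitz $F:\C\to\C$ with $F(0)=0$.
\end{enumerate}
Both are preserved under $L^2$ limits, so we may take $g$ in the finite span. Then $\limsup_n\Norm{g}{(n)}<\infty$ by \eqref{eq:rescaled}, and (1) follows from $\sigma^{(n)}(K)\to0$. Moreover, $\Norm{F\circ g}{(n)}\le2\operatorname{Lip}(F)\Norm{g}{(n)}$. So \eqref{eq:rescaled} gives $\pair{F\circ g}{\psi_J}=0$ for $J\in\D'\setminus\A$, which proves (2).

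Let $\phi\in C_c^\infty$ be supported in $K$. The function $h:=P\phi$ is continuous by Lemma~\ref{lem:smooth}(a), and equals a constant $c$ on $K$. Take $F(z):=z\min(1,|z-c|)$. Then $F\circ h$ belongs to $V$ and vanishes on $K$, so
\[
 \int|h|^2\min(1,|h-c|)=\pair{F\circ h}{P\phi}=\pair{F\circ h}{\phi}=0.
\]
Thus $h$ takes only the values $0$ and $c$. Being continuous and in $L^2$, it is zero. Since $\phi$ was arbitrary, every member of $V$ vanishes on $K$.

Now take $\phi\in C_c^\infty$ with $\phi(0)=1$, and let $h_R:=P(\phi(\cdot/R))$. This function vanishes on $K$, so Lemma~\ref{lem:smooth}(a) gives $|h_R(x)|\lesssim(1+|x|)/R$. But $|\psi|\in V$ by (2), and hence
\[
 \int|\psi|=\lim_{R\to\infty}\pair{|\psi|}{\phi(\cdot/R)}=\lim_{R\to\infty}\pair{|\psi|}{h_R}=0,
\]
a contradiction.
\end{proof}

\subsection{The condition $B_2$}

\begin{proposition}\label{prop:B}
Let $w$ and $\varrho$ be doubling. If \eqref{S} holds with $\BMO_\eta(w)$ on the left, then $w\in B_2(\varrho,\eta)$.
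\end{proposition}

\begin{proof}
Fix $I$ and $n$. With $\theta_L$ from Lemma~\ref{lem:smooth}(b), let
\[
 f:=\sum_{k=0}^n\frac{\sigma(2^kI)}{2^k|I|}\theta_{2^kI}=:\sum_Ja_J\psi_J.
\]
Each $J$ occurs for boundedly many $k$, and \eqref{eq:window} implies $\sigma(J)\eqsim\sigma(L)$. Hence $|a_J|\lesssim\sigma(J)|J|^{-1/2}$. Also, $a_J=0$ unless $\dist(J,x_I)\lesssim|J|$, so boundedly many intervals of each length occur.

By doubling, there is $\gamma<1$ such that $w(J)\le\gamma^mw(K)$ for all $K\in\D$ and $J\in\D_m(K)$. So \eqref{eq:generation} gives $\Norm{G_{p,\D_m(K)}a}{p}^p\lesssim\gamma^m\varrho(|K|)^pw(K)$. Thus $\Norm{a}{C^p_\varrho(w)}\lesssim1$, uniformly in $I$ and $n$.

On the other hand, $\Real f'\ge\frac12|I|^{-2}\sum_{k=0}^n4^{-k}\sigma(2^kI)$ a.e.\ on $I$. Therefore
\[
 \sum_{k=0}^n4^{-k}\sigma(2^kI)\lesssim\osc(f;I)\lesssim\eta(|I|)w(I).\qedhere
\]
\end{proof}

This condition provides the test functions for the rest of the argument.

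\begin{lemma}\label{lem:test}
Let $w\in B_2(\varrho,\varrho)$, and let $g$ be a $C^1$ function with values in a Banach space. If $\|g\|+t\|g'\|\le\sigma(J)/|J|$ on each $J\in\D$ of some fixed length $t$, then $\osc(g;I)\lesssim\sigma(I)$ for all $I$.
\end{lemma}

\begin{proof}
If $|I|\ge t$, then $\int_I\|g\|\le\varrho(t)w(3I)\lesssim\sigma(I)$. If $|I|<t$, choose $k$ with $4t\le2^k|I|<8t$. Every $J$ of length $t$ which meets $I$ lies in $2^kI$. Hence $\osc(g;I)\le|I|^2\sup_I\|g'\|\lesssim4^{-k}\sigma(2^kI)\lesssim\sigma(I)$.
\end{proof}

\subsection{The condition $A_\infty(\varrho)$}
We apply \eqref{A} to a smoothed piece of the weight itself. The argument is in the spirit of the summation criteria for $A_\infty$ in \cite{Buckley,FKP}, and of Stein's $L\log L$ theorem \cite{Stein}. For $I\in\D$ and $t\le|I|$, let
\[
 M_{I,t}f:=\max\{\ave{f}_J1_J:J\in\D(I),\ |J|\ge t\}.
\]

\begin{lemma}\label{lem:max}
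Let $0\le f\in L^1$ be supported in $3I$, and let $\F$ consist of the dyadic $J\subset5I$ with $t\le|J|\le|I|$. Then $\Norm{M_{I,t}f}{1}\lesssim\Norm{f}{1}+\Norm{G_{1,\F}Wf}{1}$.
\end{lemma}

\begin{proof}
Both sides are continuous in $f\in L^1$, so we may assume that $f=\sum_Ja_J\psi_J\in L^2$. Fix a smooth $\phi$ with $1_{[-1/2,1/2]}\le\phi\le1_{[-1,1]}$. Put $\phi_r:=r^{-1}\phi(\cdot/r)$ and $\mathcal Mg:=\sup_{r\ge t}|\phi_r*g|$. Since $f\ge0$, we have $M_{I,t}f\le2\cdot1_I\mathcal Mf$. We split the expansion of $f$ into three parts.

The part with $J\in\F$ contributes at most $C\Norm{G_{1,\F}a}{1}$ to $\int_I\mathcal Mf$, by Theorem~\ref{thm:H1} and the maximal characterization of $H^1$.

Next, $\psi_J$ has a primitive with $L^1$ norm $C|J|^{3/2}$, and $\sup_{r\ge t}|(\phi_r)'(x)|\lesssim(t+|x|)^{-2}$. Hence $\Norm{\mathcal M\psi_J}{1}\lesssim|J|^{3/2}/t$. As $\sum_{|J|=\ell}|a_J|\lesssim\ell^{-1/2}\Norm{f}{1}$, the part with $|J|<t$ contributes at most $C\Norm{f}{1}$.

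Each remaining $J$ has $|J|>|I|$ or $\dist(J,3I)\ge|I|$, and so
\[
 |a_J|\lesssim|J|^{-1/2}\min(1,|J|/|I|)^2\Norm{f}{1}.
\]
Thus this part of the expansion, and its maximal function, are bounded pointwise by $C\Norm{f}{1}/|I|$.
\end{proof}

\begin{proposition}\label{prop:Ainfty}
Let $w$ be doubling and $p\ge1$. Suppose that either $w\in B_2(\varrho,\varrho)$ and \eqref{A} holds, or $\varrho\equiv1$ and \eqref{A} holds for all $f\in L^1$. Then $w\in A_\infty(\varrho)$.
\end{proposition}

\begin{proof}
Fix $t\le\ell$, and let
\[
 Q:=\sup_{I\in\D,\ |I|=\ell}\frac{\Norm{M_{I,t}w}{1}}{w(I)}\in[1,\ell/t].
\]
Let $I\in\D$ have length $\ell$. In the first case, with $\phi$ as in the last proof, take
\[
 f:=\varrho(t)\sum_{J\in\D(I),\ |J|=t}\ave{w}_J\phi^J.
\]
Then $\Norm{f}{\BMO_\varrho(w)}\lesssim1$ by Lemma~\ref{lem:test} and doubling. In the second case, take $f:=w1_I$, for which the same bound is obvious. In both cases $f$ is supported in $3I$, $\Norm{f}{1}\le2\sigma(I)$, and $M_{I,t}f\ge\varrho(t)M_{I,t}w$.

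Let $K$ run over the five dyadic intervals of length $\ell$ in $5I$. By the contraction principle, H\"older's inequality and \eqref{A},
\[
 \Norm{G_{1,\F}Wf}{1}\le\sum_K\int(G_{p,K}Wf)(M_{K,t}w)^{1-1/p}\lesssim\sigma(I)Q^{1-1/p}.
\]
Lemma~\ref{lem:max} now gives $\varrho(t)Q\lesssim\varrho(\ell)Q^{1-1/p}$, that is,
\begin{equation}\label{eq:FW}
 Q\lesssim(\varrho(\ell)/\varrho(t))^p.
\end{equation}

Let $0<\eps,\delta<1$, and let $K_i\in\D(I)$ be disjoint with $\sum_i|K_i|\le\delta|I|$. We may assume that they are finite in number. Those with $\varrho(|K_i|)\le\eps\varrho(|I|)$ contribute at most $\eps\sigma(I)$ to $\sum_i\sigma(K_i)$. Let $E$ be the union of the others, and $t$ the least of their lengths. By \eqref{eq:FW}, $m:=M_{I,t}w$ satisfies $\Norm{m}{1}\lesssim\eps^{-p}w(I)$.

For $\lambda\ge\ave{w}_I$, the set $\{m>\lambda\}$ is the union of the maximal $J\in\D(I)$ with $|J|\ge t$ and $\ave{w}_J>\lambda$, and these have $\ave{w}_J\le2\lambda$. Each $K_i\subseteq E$ lies in this set or has $\ave{w}_{K_i}\le\lambda$. Hence
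\[
 w(E)\le\lambda|E|+2\lambda|\{m>\lambda\}|.
\]
Integrating against $\mathrm d\lambda/\lambda$ from $\ave{w}_I$ to $\ave{w}_I/\delta$, we get $w(E)\log(1/\delta)\le w(I)+2\Norm{m}{1}$. Therefore
\[
 \sum_i\sigma(K_i)\le\Big(\eps+\frac{C\eps^{-p}}{\log(1/\delta)}\Big)\sigma(I),
\]
which is at most $2\eps\sigma(I)$ for small $\delta$.
\end{proof}

The exponents $p<1$ are reduced to $p=1$ as follows.

\begin{lemma}\label{lem:p1}
If $w$ and $\varrho$ are doubling and \eqref{S} holds, then $\Norm{a}{C^1_\varrho(w)}\lesssim\Norm{a}{C^p_\varrho(w)}$.
\end{lemma}

\begin{proof}
Let $\Norm{a}{C^p_\varrho(w)}\le1$ and $I\in\D$. To bound $\Norm{G_{1,I}a}{1}$, we may assume that $a$ is finitely supported in $\D(I)$. For any choice of signs, $g:=\sum_J\eps_Ja_J\psi_J$ satisfies $\osc(g;5I)\lesssim\sigma(I)$ by \eqref{S}. For $x\notin3I$, \eqref{eq:single} gives
\[
 |g(x)|\lesssim\sum_{J\in\D(I)}\frac{\sigma(J)|J|}{|x-x_I|^2}\lesssim\frac{\sigma(I)|I|}{|x-x_I|^2}.
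\]
Comparing $g$ with $\ave{g}_{5I}$ on $5I\setminus3I$, we get $|\ave{g}_{5I}|\lesssim\sigma(I)/|I|$, and hence $\Norm{g}{1}\lesssim\sigma(I)$. By Khinchin's inequality, $\Norm{(\sum_J|a_J\psi_J|^2)^{1/2}}{1}\lesssim\sigma(I)$.

Finally, $|J|^{-1/2}1_J\lesssim(M|\psi_J|^{1/2})^2$, where $M$ is the Hardy--Littlewood maximal operator. The Fefferman--Stein inequality for $M$ on $L^2(\ell^4)$ thus gives $\Norm{G_{1,I}a}{1}\lesssim\sigma(I)$.
\end{proof}

Suppose now that \eqref{A} and \eqref{S} hold. By Propositions~\ref{prop:doubling} and~\ref{prop:B}, $w\in B_2(\varrho,\varrho)$. By Lemma~\ref{lem:p1}, \eqref{A} holds for $p=1$, and so $w\in A_\infty(\varrho)$ by Proposition~\ref{prop:Ainfty}.

We also obtain Corollary~\ref{cor}. A doubling weight is in $B_u$ for large $u$, so part (a) follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:Ainfty}. Part (b) follows from Theorem~\ref{thm:S} and Proposition~\ref{prop:B}.

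\section{Necessity of the condition on the space}\label{sec:UMD}

Assume that \eqref{A} and \eqref{S} hold for $X$, and that $\varrho$ does not have positive lower type. We know that $w\in A_\infty(\varrho)\cap B_2(\varrho,\varrho)$, and it remains to show that $X$ is UMD. We first find intervals on which the weight and the growth function can be ignored.

\begin{lemma}\label{lem:flat}
For every $N\ge1$ there is $L\in\D$ such that $\sigma(J)/|J|\ge\frac14\sigma(L)/|L|$ for all $J\in\D_N(L)$.
\end{lemma}

\begin{proof}
For every $n$ there is $I\in\D$ with $\varrho(2^{-nN}|I|)\ge\varrho(|I|)/2$, since otherwise $\varrho$ would have positive lower type. If the lemma fails, then every $L\in\D_{jN}(I)$, $0\le j<n$, contains some $J\in\D_N(L)$ with $\ave{w}_J<\ave{w}_L/2$.

The numbers $y_J:=(\ave{w}_J/\ave{w}_L)^{1/2}$, $J\in\D_N(L)$, have mean square $1$. So their mean is
\[
 1-2^{-N-1}\sum_J(y_J-1)^2\le1-2^{-N-1}(1-2^{-1/2})^2=:\gamma<1.
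\]
By iteration, the mean of $(\ave{w}_J/\ave{w}_I)^{1/2}$ over $J\in\D_{nN}(I)$ is at most $\gamma^n$. Hence the $J\in\D_{nN}(I)$ with $\ave{w}_J\ge\ave{w}_I/2$ have total length at most $\sqrt2\gamma^n|I|$. But they carry at least half of $w(I)$, so the sum of their $\sigma(J)$ is at least $\sigma(I)/4$. For large $n$, this contradicts $w\in A_\infty(\varrho)$.
\end{proof}

Let $r_k$ be the Rademacher functions on $[0,1)$. A finite Paley--Walsh martingale is a sum $\sum_{k=1}^nr_kd_k$, where $d_k=d_k(r_1,\dots,r_{k-1})$ takes values in $X$. We pass from wavelets to martingales by the classical gliding hump method; compare \cite{DJ}.

\begin{lemma}\label{lem:PW}
For all finite Paley--Walsh martingales and all signs $\eps_k$,
\[
 \Big\|\sum_k\eps_kr_kd_k\Big\|_{L^1(0,1;X)}\le C_0\Big\|\sum_kr_kd_k\Big\|_{L^\infty(0,1;X)}.
\]
\end{lemma}

\begin{proof}
Let $Tg:=\sum_J\lambda_J\pair{g}{\psi_J}\psi_J$ be a finite sum over dyadic intervals with $|J|\le1$, where $\lambda_J=\pm1$. We claim that, uniformly in $T$,
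\begin{equation}\label{eq:T}
 \osc(Tg;[0,1))\lesssim\Norm{g}{\infty}
\end{equation}
for $X$-valued step functions $g$ supported in $[0,1]$. By approximation in $L^1$, we may instead take $g\in C^1(\R;X)$, supported in $[0,1]$, with $\Norm{g}{\infty}\le1$.

Choose $N$ with $\Norm{g'}{\infty}\le2^N$, and then $L$ from Lemma~\ref{lem:flat}. By Lemma~\ref{lem:test} with $t=2^{-N}|L|$, the function $g((\cdot-\inf L)/|L|)$ has norm at most $C|L|/\sigma(L)$ in $\BMO_\varrho(w;X)$. The affine map of $[0,1)$ onto $L$ takes the intervals occurring in $T$ to dyadic intervals. So, by \eqref{A}, the contraction principle and \eqref{S}, the same bound holds for $(Tg)((\cdot-\inf L)/|L|)$. Testing it on $L$ gives \eqref{eq:T}.

The given martingale takes values in a finite-dimensional subspace $Y$, which we equip with an auxiliary Hilbert norm. For $\A\subseteq\D$, let $P_\A g:=\sum_{J\in\A}\pair{g}{\psi_J}\psi_J$, an orthogonal projection on $L^2(\R;Y)$. Given $\delta>0$, we choose inductively integers $m_1<\dots<m_n$ and disjoint finite families $\F_k$ of dyadic intervals of length at most $1$ such that
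\[
 g_k:=1_{[0,1)}r_{m_k}d_k(r_{m_1},\dots,r_{m_{k-1}})
 \quad\text{satisfies}\quad\Norm{g_k-P_{\F_k}g_k}{2}<\delta.
\]
To see that this is possible, let $\A:=\{J:|J|>1\}\cup\F_1\cup\dots\cup\F_{k-1}$. Since $\sum_{J\in\A}\Norm{\psi_J}{L^2(0,1)}^2<\infty$, the restriction of $P_\A$ to $L^2(0,1;Y)$ is compact. As $m_k\to\infty$, we have $g_k\to0$ weakly, so $\Norm{P_\A g_k}{2}<\delta/2$ for large $m_k$. It then suffices to take a large finite $\F_k\subset\D\setminus\A$.

For $T:=\sum_k\eps_kP_{\F_k}$, we have $Tg_k-\eps_kg_k=(T-\eps_k)(g_k-P_{\F_k}g_k)$. Hence
\[
 \Big\|T\sum_kg_k-\sum_k\eps_kg_k\Big\|_2\le2n\delta.
\]
On $[0,1)$, the $g_k$ have mean zero and the same joint distribution as the $r_kd_k$. Apply \eqref{eq:T} to $\sum_kg_k$ and let $\delta\to0$.
\end{proof}

We finish with Burkholder's good-$\lambda$ argument \cite{Burkholder}. Let $f_k$ and $g_k$ now denote the partial sums of $\sum r_kd_k$ and $\sum\eps_kr_kd_k$, with $f_0=g_0=0$ and $d_k=0$ for $k>n$, and let $f^*,g^*$ be their maximal functions. For $\lambda>0$ and $0<\delta<1$, consider the stopping times
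\begin{gather*}
 \mu:=\inf\{k:\|g_k\|>\lambda\},\qquad \nu:=\inf\{k:\|g_k\|>2\lambda\},\\
 \tau:=\inf\{k\ge0:\|f_k\|+\|d_{k+1}\|>\delta\lambda\}.
\end{gather*}
Since $\|f_k\|\le\delta\lambda$ for $k\le\tau$, the martingale $\sum_k1_{\{\mu<k\le\min(\nu,\tau)\}}r_kd_k$ is bounded by $2\delta\lambda$. On the set $\{g^*>2\lambda,\ 3f^*\le\delta\lambda\}$ we have $\tau=\infty$, so its transform equals $g_\nu-g_\mu$ and has norm at least $(1-\delta)\lambda$. Applying Lemma~\ref{lem:PW} conditionally on $r_1,\dots,r_j$ on each set $\{\mu=j\}$, we obtain
\[
 \prob(g^*>2\lambda,\ 3f^*\le\delta\lambda)\le\frac{2C_0\delta}{1-\delta}\,\prob(g^*>\lambda).
\]
For small $\delta$, integration against $\lambda\ud\lambda$ and Doob's inequality give $\Norm{g_n}{2}\lesssim\Norm{f_n}{2}$. By Maurey's theorem (see \cite[Section 4.2]{HNVW}), this inequality for Paley--Walsh martingales implies that $X$ is UMD. The proof of Theorem~\ref{thm:main} is complete.\qed

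\section{Examples}

\subsection{Constant growth function}
The weight $|x|$ is in $A_q$ for every $q>2$, but not in $B_2$. So the characterization of $\BMO_1(w)$ fails for it, even when $X=\C$.

On the other hand, let $E$ be a symmetric Cantor set of dimension $d<1$, and let $w:=\dist(\cdot,E)^\beta$ with $0<\beta<1$. Then
\[
 \ave{w}_I\eqsim(|I|+\dist(I,E))^\beta\eqsim\sup_Iw,
\]
so $w\in A_\infty\cap B_2$ and the characterization holds. If $\beta\ge(q-1)(1-d)$, then $w^{-1/(q-1)}$ is not locally integrable. Thus $w$ can be placed outside any given $A_q$.

\subsection{Weights outside $A_\infty$}
Let $\varrho(r)=r^\alpha$ with $0<\alpha<1$. Let $\mu$ be the $1$-periodic measure with $\mu([0,1))=1$ which divides the mass of each triadic subinterval of $[0,1)$ among its thirds in the ratio $(1-\eps):(1+2\eps):(1-\eps)$. It is singular and doubling. For small $\eps>0$, it satisfies $\mu(2^kI)\le C2^{k(1+\beta)}\mu(I)$ with $\beta<1-\alpha$. This inequality passes to averages of translates of $\mu$, and hence to
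\[
 w(x):=\sum_{n=1}^\infty2^{-n}t_n^{-1}\mu([x,x+t_n]).
\]
So (iii) holds for every Banach space. If $t_n\to0$ fast enough, then $w\notin L^s_{\mathrm{loc}}$ for all $s>1$, and therefore $w\notin A_\infty$.

\subsection{One-sided estimates}
Section~\ref{sec:UMD} uses both \eqref{A} and \eqref{S}. The inequality \eqref{S} alone does not force UMD. Indeed, for $X=L^1(0,1)$, Theorem~\ref{thm:H1} and Fubini's theorem give the $L^1$ bound for finite sums over $\mathscr J_3$ that is needed in Section~\ref{sec:S}. We have not determined whether \eqref{A} alone forces UMD when $\varrho\equiv1$.

\end{document}
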